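\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}\par\nopagebreak}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Compact packings of space with finitely many sizes of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A packing of $\R^d$ by balls is compact if their centers are the vertices of a
triangulation of $\R^d$ whose edges join tangent balls. We prove that for every
$d\ge2$ and every $n$, only finitely many $n$-tuples of radii, up to scale,
occur in such packings. This was conjectured by Kikianty and Messerschmidt.
We also prove that for $d\ge16$ there are no compact packings with finitely
many sizes of balls.
\end{abstract}

\section{Introduction}

A family of balls in $\R^d$, $d\ge 2$, with disjoint interiors is called a
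compact packing if the centers are the vertices of a locally finite
triangulation of $\R^d$ in which every edge joins the centers of two tangent
balls. With one size of ball the only example is the hexagonal packing of the
plane. Let $\Pi_{d,n}$ be the set of tuples $1=\rho_1<\cdots<\rho_n$ for which
some compact packing of $\R^d$ uses exactly these $n$ radii. Kikianty and
Messerschmidt conjectured that $\Pi_{d,n}$ is always finite
\cite[Conjecture 1.1]{km}. (They scale the largest radius to be $1$. Their
definition of compactness implies ours, so our results apply to their
packings.) We will prove this conjecture. We will also show that the radii are
algebraic, that a finite list containing $\Pi_{d,n}$ can be computed from $d$
and $n$, and that $\Pi_{d,n}$ is empty for every $n$ once $d\ge16$.

Table \ref{known} compares these results with earlier ones. The sets
$\Pi_{2,2}$, $\Pi_{2,3}$, $\Pi_{3,2}$ and $\Pi_{3,3}$ were found in
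\cite{ken,fhs,fa,fb}, and Messerschmidt proved the conjecture in the plane
\cite{mes}. In higher dimensions, \cite{km} proves finiteness for packings in
which the triangulation around every ball belongs to a fixed
``heteroperturbative'' class. It is left open there whether one such class
covers all compact packings. We need no hypothesis of this kind. The arguments
in \cite{mes,km} are not constructive, so the computable list is new even for
$d=2$.

\begin{table}[thp]
\begin{center}
\begin{tabular}{|c|c|c|c|} \hline
dimension $d$ & sizes $n$ & number of tuples & source \\ \hline\hline
$2$ & $2$ & $9$ & \cite{ken} \\ \hline
$2$ & $3$ & $164$ & \cite{fhs} \\ \hline
$2$ & any & finite & \cite{mes} \\ \hline
$3$ & $2$ & $1$ & \cite{fa} \\ \hline
$3$ & $3$ & $4$ & \cite{fb} \\ \hline
any & any & finite, with a computable bound & theorem \ref{finite} \\ \hline
$\ge 16$ & any & $0$ & theorem \ref{high} \\ \hline
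\end{tabular}
\caption{The number of tuples of radii, up to scale, that allow a compact
packing of $\R^d$ with $n$ sizes of balls.}
\label{known}
\end{center}
\end{table}

Our starting point is Kennedy's argument for two sizes of discs \cite{ken}. The
neighbors of a small disc can be arranged in only finitely many ways, and each
arrangement closes up for at most one radius because the angles are monotone.
The induction that passes from small sizes to larger ones is from
\cite{fhs,mes,km}. What is missing for $d\ge3$ is the monotonicity, and we
replace it by a rigidity theorem for the neighbors of a ball. Rigidity of ball
packings on $3$-manifolds was proved in \cite{cr,xu}. Pinkall and Springborn
\cite{ps} reduced a related problem to the rigidity of the polyhedron formed by
the neighbors of a vertex, under an assumption that makes it convex. Our
polyhedra need not be convex. For $d=3$ their rigidity follows from a theorem
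of Izmestiev and Schlenker \cite{is}, once a suitable triangulation is found.
For general $d$ we follow their plan of proving positivity on the interior
edges, but we obtain the positivity from the Hodge--Riemann relations.

It would be interesting to know exactly which dimensions allow a compact
packing with finitely many sizes. We do not claim that the bound $16$ is sharp.
We also do not decide which tuples on the computed list actually occur.

\section{Radii that allow compact packings}
\label{radii}

\begin{theorem}\label{finite}
For all $d\ge2$ and $n\ge1$ the set $\Pi_{d,n}$ is finite, and its tuples
consist of algebraic numbers. There is an algorithm which, given $d$ and $n$,
lists a finite set of tuples containing $\Pi_{d,n}$.
\end{theorem}

The proof uses theorem \ref{rigid}, which is proved in the next section. We
will see that a ball cannot stay surrounded if all of its neighbors grow at
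least as fast as it does and one of them grows faster. If there were too many
tuples of radii, we could move along a curve of them, and the size that grows
most slowly would violate this rule.

A {\em corona} consists of a ball $B_0$, balls $B_1,\dots,B_N$ tangent to it,
and a simplicial complex $\Sigma$ with vertex set $\{1,\dots,N\}$. We write
$c_i$ and $r_i$ for the center and radius of $B_i$. We require that the balls
have disjoint interiors, that $B_i$ and $B_j$ are tangent when $ij$ is an edge
of $\Sigma$, and that the cones spanned by $\{c_i-c_0:i\in\sigma\}$,
$\sigma\in\Sigma$, form a complete simplicial fan. (That is, they are
simplicial cones which tile $\R^d$ face to face.) In a compact packing each
ball is the center of a corona, with $\Sigma$ its link in the triangulation.

Define
\begin{equation}
p_i=\frac{c_i-c_0}{r_0+r_i},\qquad a_i=\frac{r_i}{r_0+r_i}.
\end{equation}
The $p_i$ are unit vectors, and
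$|c_i-c_j|^2=(r_i-r_j)^2+(r_0+r_i)(r_0+r_j)|p_i-p_j|^2$. So for $i\ne j$,
\begin{equation}\label{chord}
|p_i-p_j|^2\ge 4a_ia_j,
\end{equation}
with equality exactly when $B_i$ and $B_j$ are tangent.

A {\em deformation} is a continuously differentiable one-parameter family of
coronas with the same $\Sigma$. Let $u_i=r_i'/r_i$. Then
\begin{equation}\label{gamma}
\gamma_i:=a_i'/a_i=(1-a_i)(u_i-u_0).
\end{equation}
The rule mentioned above is that at any time in a deformation,
\begin{equation}\label{minimum}
u_i\ge u_0 \text{ for all } i\quad\Longrightarrow\quad
u_i=u_0 \text{ for all } i .
\end{equation}
For $d=2$ this is Kennedy's monotonicity. The angle $\theta_{ij}$ between
consecutive vectors $p_i,p_j$ satisfies $\sin^2(\theta_{ij}/2)=a_ia_j$, so
$\theta_{ij}'$ has the sign of $\gamma_i+\gamma_j$, and these angles always sum
to $2\pi$. For $d\ge3$, theorem \ref{rigid} gives a vector $g$ with
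$u_i-u_0=\ip{g}{c_i-c_0}$. The cones cover $\R^d$, so these numbers can all be
non-negative only if $g=0$.

Now suppose that the radii are taken from $1=\rho_1<\cdots<\rho_n$, and label
each ball by the index of its radius. The {\em pattern} of a corona is the
complex $\Sigma$ together with the labels of $B_0,\dots,B_N$. For a finite set
$\mathcal S$ of patterns, let $R(\mathcal S)$ be the set of tuples
$1=\rho_1<\cdots<\rho_n$ for which every pattern in $\mathcal S$ is the pattern
of some corona. The definition of a corona is a first-order condition on the
centers and radii. So by the Tarski--Seidenberg theorem $R(\mathcal S)$ is a
semialgebraic set defined over $\mathbb Q$, and a description of it can be
computed.

We use three more standard facts \cite{bpr,vdd}. A semialgebraic subset of $\R$
is a finite union of points and intervals. From a semialgebraic family of
non-empty sets one can choose points semialgebraically. A semialgebraic
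function of one variable is smooth except at finitely many points, and if it is
positive for large $t$, then its Puiseux expansion gives $f(t)\sim Ct^e$ and
$tf'(t)/f(t)\to e$ for some $C>0$ and rational $e$.

For $k\le n$, call $\mathcal S$ {\em $k$-connected} if, for every non-empty
$I\subseteq\{1,\dots,k\}$ other than $\{1,\dots,n\}$, some pattern in
$\mathcal S$ has its central label in $I$ and some other label outside $I$. In
a compact packing that uses all $n$ radii, the patterns around the balls with
labels at most $k$ form a $k$-connected set. This is because the edge graph of
the triangulation is connected.

Let $\mathcal S$ be finite and $k$-connected, and let $\rho(t)$ be a
semialgebraic curve in $R(\mathcal S)$. For each pattern choose a corona
depending semialgebraically on $t$. Away from finitely many values of $t$ these
are deformations. At such a $t$ let $I$ be the set of labels $j$ for which
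$\rho_j'/\rho_j$ is smallest. Then \eqref{minimum} and $k$-connectedness give
\begin{equation}\label{slowest}
I\subseteq\{1,\dots,k\}\quad\Longrightarrow\quad I=\{1,\dots,n\}.
\end{equation}
We draw two conclusions from this.

First, if $k<n$ and $L$ is any number, then $\rho_{k+1}$ is bounded on the part
of $R(\mathcal S)$ where $\rho_k\le L$. Otherwise this part contains a
semialgebraic curve with $\rho_{k+1}(t)=t$ for all large $t$. Along it,
$t\rho_j'/\rho_j$ tends to $0$ for $j\le k$ and to a limit of at least $1$ for
$j>k$. So $I\subseteq\{1,\dots,k\}$ for large $t$, contrary to \eqref{slowest}.

Second, if $k=n$, then $R(\mathcal S)$ is finite. Otherwise some coordinate
$\rho_j$ takes all values in an interval, and there is a semialgebraic curve
with $\rho_j(t)=t$. Since $\rho_1$ is constant, $I$ does not contain both $1$
and $j$. This again contradicts \eqref{slowest}.

We can now find integers $L_k$ such that $\rho_k\le L_k$ throughout
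$\Pi_{d,n}$. Take $L_1=1$, and suppose $L_k$ has been found. Consider a ball
with label at most $k$. Each of its neighbors contains a unit ball tangent to
it, and these unit balls lie within distance $L_k+2$ of its center. So it has
at most $(L_k+2)^d$ neighbors. There are only finitely many $k$-connected sets
$\mathcal S$ of patterns with at most this many neighbors, and $\Pi_{d,n}$ lies
in the union of the corresponding sets $R(\mathcal S)$. If $k<n$, the first
conclusion provides $L_{k+1}$. If $k=n$, the second shows that this union is
finite.

Each $L_{k+1}$ can be computed by testing successive integers with Tarski's
decision procedure. A finite semialgebraic set defined over $\mathbb Q$
consists of algebraic points, and they can be listed \cite{bpr}. This proves
theorem \ref{finite}.

\section{Deformations of a corona}
\label{deform}

\begin{theorem}\label{rigid}
Let $d\ge3$. At each time in a deformation of a corona in $\R^d$ there is a
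vector $g$ such that $u_i-u_0=\ip{g}{c_i-c_0}$ for $i=1,\dots,N$.
\end{theorem}

We will turn the deformation into an infinitesimal motion of the polyhedron
with vertices $p_i$. The inequalities \eqref{chord} for the balls that are not
adjacent let us triangulate both the inside and the outside of this polyhedron.
We then show that the motion preserves the lengths of the edges inside.

\head{Reduction to a flex}

Given vectors $w_i\in\R^d$, let $e_{ij}(w)=\ip{p_i-p_j}{w_i-w_j}$. We call $w$
a {\em flex} of a graph on the points $p_i$ if $e_{ij}(w)=0$ on its edges. It
is {\em trivial} if $w_i=\Omega p_i+b$ for a skew-symmetric matrix $\Omega$ and
a vector $b$. We will use the theorem of Dehn and Whiteley \cite{dehn,whi}:
for $d\ge3$, every flex of the edge graph of a simplicial convex $d$-polytope
in $\R^d$ is trivial.

On an edge $ij$ of $\Sigma$ we can differentiate the equality in \eqref{chord}.
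Since the $p_i$ are unit vectors, this gives
\[
\ip{p_i-p_j}{p_i'-p_j'}=\tfrac12(\gamma_i+\gamma_j)|p_i-p_j|^2
=\ip{p_i-p_j}{\gamma_ip_i-\gamma_jp_j}.
\]
Thus $w_i=p_i'-\gamma_ip_i$ is a flex of the edge graph of $\Sigma$. If it is
trivial, then $-\gamma_i=\ip{w_i}{p_i}=\ip{b}{p_i}$, and \eqref{gamma} gives
the theorem with $g=-b/r_0$. So we must show that $w$ is trivial.

\head{A triangulation containing $\Sigma$}

Let $K$ be the union of the simplices with vertices $0$ and $p_i$,
$i\in\sigma$, for $\sigma\in\Sigma$. It is a star-shaped polyhedron with $0$ in
its interior. We identify its boundary with $\Sigma$.

We first add unit vectors $p_{N+1},\dots,p_M$ so that the convex hull $P$ of
$p_1,\dots,p_M$ is simplicial. Choose them so densely that every closed
spherical cap containing two old points has a new point in its interior. Also
choose each one outside the proper affine subspaces spanned by earlier points.
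A facet of $P$ cuts off a cap with no point in its interior, so it contains at
most one old point. Any $d+1$ points of which at most one is old are affinely
independent, so the facet is a simplex.

Assign heights $h_i=-a_i$ for $i\le N$ and $h_i=0$ for $i>N$. For a maximal
face $\sigma$ of $\Sigma$, consider the affine function
\[
f_\sigma(z)=-\frac1{2(d-1)}\sum_{i\in\sigma}\frac{1-\ip{z}{p_i}}{a_i}.
\]
The sum has $d$ terms. By \eqref{chord}, $f_\sigma(p_j)=-a_j$ for $j\in\sigma$,
and $f_\sigma(p_j)\le-da_j/(d-1)$ for the other $j\le N$. For $j>N$ we have
$f_\sigma(p_j)<0$. So $f_\sigma(p_j)\le h_j$, with equality exactly for
$j\in\sigma$. This says that $\sigma$ spans a lower face of the convex hull of
the points $(p_j,h_j)$. (These heights come from the convex hull construction
of Epstein and Penner \cite{ep}.)

The points $p_i$, $i\in\sigma$, are affinely independent, so this property
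survives a small change in the heights. Make such a change generically. The
lower faces then project to a triangulation $T$ of $P$ with vertices
$p_1,\dots,p_M$, and $\Sigma$ is a subcomplex of $T$. The piecewise linear
function with values $h_i$ is strictly convex across the interior walls of $T$.

Every $d$-simplex of $T$ either lies in $K$ or misses the interior of $K$. An
edge of $T$ that is not in $\Sigma$ will be called {\em inner} if it lies in
$K$, and {\em outer} otherwise. No simplex of $T$ has both an inner and an
outer edge. An inner edge passes through the interior of $K$, so it is not an
edge of $P$.

\head{The Hodge--Riemann relations}

Consider a complete simplicial fan in $\R^D$ whose rays are generated by
vectors $v_i$. Its ring $A=\bigoplus A^j$ is the quotient of the real
polynomial ring in variables $x_i$ by two kinds of relations. The monomial
$x_\tau=\prod_{i\in\tau}x_i$ is zero if $\tau$ does not index a cone of the
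fan, and $\sum_i\lambda(v_i)x_i=0$ for every linear function $\lambda$. The
space $A^D$ is one-dimensional. It carries a linear functional $\int$ with
$\int x_\tau=1/|\det(v_i)_{i\in\tau}|$ for each maximal cone $\tau$. A function
$\ell$ that is linear on each cone is identified with
$\sum_i\ell(v_i)x_i\in A^1$.

Suppose that $\ell$ is strictly convex across every wall of the fan. McMullen's
hard Lefschetz theorem and Hodge--Riemann relations \cite{mcm,fk} state the
following. For $j\le D/2$, multiplication by $\ell^{D-2j}$ is an isomorphism
from $A^j$ to $A^{D-j}$, and $(-1)^j\int\xi^2\ell^{D-2j}>0$ for all non-zero
$\xi\in A^j$ with $\xi\ell^{D-2j+1}=0$. By the Lefschetz decomposition we
obtain the form in which we use them:

\begin{quote}
(HR) For $j=1,2$ and $D\ge2j$, the bilinear form $\int\xi\eta\,\ell^{D-2j}$ on
$A^j$ is non-degenerate and has exactly $\dim A^1-1$ negative eigenvalues.
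\end{quote}

We apply this to two fans. The first lies in $\R^d$ and consists of the cones
over the proper faces of $P$, with generators $p_i$. Call its ring $A_0$. The
element $y=x_1+\cdots+x_M$ is the gauge function $\|z\|$ of $P$, which is
strictly convex across every wall.

The second fan lies in $\R^{d+1}$ and has generators $v_i=(p_i,1)$ and
$v_0=(0,-1)$. Its cones are those over the simplices of $T$, and those spanned
by $v_0$ and the proper faces of $P$. Call its ring $A$. The linear relations
in $A$ are
\[
x_0=y,\qquad \theta_k:=\sum_{i=1}^Mp_i^kx_i=0\quad(k=1,\dots,d),
\]
where superscripts denote coordinates. The element $x_0$ is the function
$(z,t)\mapsto\max(0,\|z\|-t)$. It is strictly convex across every wall except
those over interior walls of $T$, near which it vanishes. So with
$h=\sum_{i\ge1}h_ix_i$, the function $\ell=x_0+\epsilon h$ is strictly convex
across every wall for small $\epsilon>0$.

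Sending $x_0$ to $y$ and fixing the other variables defines a ring homomorphism
$\pi:A\to A_0$. It is onto in degree one, and so bijective there, since both
spaces have dimension $M-d$. For $\xi\in A^d$ we have
\begin{equation}\label{restrict}
\int_A x_0\xi=\int_{A_0}\pi(\xi).
\end{equation}
Indeed, $x_0$ times a defining relation of $A_0$ vanishes in $A$, so the left
side depends only on $\pi(\xi)$. The two sides agree on the monomial of a facet
of $P$.

Let $Q(\xi,\eta)=\int_A\xi\eta\,\ell^{d-3}$ for $\xi,\eta\in A^2$. For
$\xi,\eta\in A^1$, equation \eqref{restrict} gives
\[
Q(x_0\xi,x_0\eta)
=\int_{A_0}\pi(\xi)\pi(\eta)\,y\,(y+\epsilon\pi(h))^{d-3}.
\]
At $\epsilon=0$ the right side has $M-d-1$ negative eigenvalues, by (HR) for
$A_0$. So for small $\epsilon>0$ the space $x_0A^1$ contains a subspace $W$ of
dimension $M-d-1$ on which $Q$ is negative definite. Since $d+1\ge4$, (HR) for
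$A$ says that $Q$ is non-degenerate and has no more negative eigenvalues than
this. Hence $Q$ is positive definite on the orthogonal complement of $W$. Any
$\xi\in A^2$ with $x_0\xi=0$ lies in this complement. We conclude that for
$\xi\in A^2$,
\begin{equation}\label{square}
x_0\xi=0 \text{ and } \xi^2=0\quad\Longrightarrow\quad\xi=0 .
\end{equation}

\head{The inner edges}

The link between flexes and rings of this kind is due to Lee \cite{lee}, and
the use of the Poincar\'e pairing on one side of a hypersurface is in the
spirit of \cite{adi}. For any vectors $w_1,\dots,w_M$ let
$E(w)=\sum e_{ij}(w)x_ix_j$, summed over the edges of $T$. Comparing
coefficients shows that, modulo the monomials of non-edges,
\begin{equation}\label{strain}
E(w)=y\sum_i\ip{p_i}{w_i}x_i-\sum_k\theta_k\sum_iw_i^kx_i .
\end{equation}
In particular $E(w)$ is a multiple of $x_0$ in $A$.

Take our flex $w$ and set $w_i=0$ for $i>N$. The edges of $\Sigma$ contribute
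nothing to $E(w)$, so $E(w)=E_{\rm in}+E_{\rm out}$, the sums over the inner
and the outer edges. In $A$ we have $E_{\rm in}E_{\rm out}=0$, because no
simplex has edges of both kinds. We have $x_0E_{\rm in}=0$, because no inner
edge is an edge of $P$. Therefore $E_{\rm in}^2=E_{\rm in}E(w)=0$, and
\eqref{square} shows that $E_{\rm in}=0$ in $A$.

It remains to deduce that the coefficients of $E_{\rm in}$ vanish. Write the
polynomial $E_{\rm in}$ as a combination of the defining relations of $A$, and
put $x_0=0$. Modulo the monomials of non-edges we obtain
\[
E_{\rm in}=yq-\sum_k\theta_kq_k
\]
for linear forms $q,q_k$. Define $\tilde w$ by $q_k=\sum_i\tilde w_i^kx_i$.
Since $E_{\rm in}$ has no terms $x_i^2$, we must have
$q=\sum_i\ip{p_i}{\tilde w_i}x_i$. By \eqref{strain}, the polynomials
$E_{\rm in}$ and $E(\tilde w)$ are equal. No edge of $P$ appears in
$E_{\rm in}$, so $\tilde w$ is a flex of the edge graph of $P$. It is trivial
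by the Dehn--Whiteley theorem. Hence all coefficients of
$E(\tilde w)=E_{\rm in}$ are zero.

We now know that $e_{ij}(w)=0$ on every edge of $T$ that lies in $K$. So $w$ is
trivial on each $d$-simplex of $T$ in $K$. Two such simplices with a common
facet have the same $\Omega$ and $b$. The interior of $K$ is connected, so all
of them have the same $\Omega$ and $b$, and $w$ is trivial. This proves theorem
\ref{rigid}.

\section{Dimensions that allow compact packings}
\label{dims}

\begin{theorem}\label{high}
Let $d\ge16$. In every corona in $\R^d$ some ball is larger than the central
ball. Consequently no compact packing of $\R^d$ has a largest ball, and
$\Pi_{d,n}$ is empty for all $n$.
\end{theorem}

In a high dimension, few balls can touch all the members of a large set of
mutually tangent balls, and we can describe how they close up around it.
Working outward from this, we will find that every corona is a sum of
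cross-polytopes in homology. A cross-polytope of small balls cannot surround a
large one, and this gives the theorem.

Fix $d\ge16$ and a finite family of balls with disjoint interiors. We use the
standard Lorentzian coordinates (see \cite{chen}, for example). The ball with
center $c$ and radius $r$ is identified with
\[
\frac1r\Big(c,\ \frac{|c|^2-r^2-1}2,\ \frac{|c|^2-r^2+1}2\Big)\in\R^{d+2},
\]
and $[\,\cdot\,,\cdot\,]$ is the diagonal form with $d+1$ plus signs followed
by one minus sign. The product of two balls is
$(r^2+\tilde r^2-|c-\tilde c|^2)/(2r\tilde r)$. So $[x,x]=1$, and $[x,y]\le-1$
for distinct balls of our family, with equality exactly when they are tangent.

A {\em clique} is a set $C$ of mutually tangent balls, and its {\em level} is
$m=d+1-|C|$. Let $X(C)$ be the complex whose vertices are the balls tangent to
every ball of $C$ and whose simplices are the cliques among them.

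Suppose $k=|C|\ge3$. The Gram matrix of $C$ is non-degenerate with one negative
eigenvalue, so the orthogonal complement of $C$ is a Euclidean space
$\R^{m+1}$. Every vertex of $X(C)$ has the same component
$(k-2)^{-1}\sum_{z\in C}z$ in the span of $C$. After rescaling, the remaining
components are unit vectors $\bar x\in\R^{m+1}$, and for $x\ne y$,
\begin{equation}\label{code}
\ip{\bar x}{\bar y}=\frac{(k-2)[x,y]+k}{2k-2}\le\frac1{d-m},
\end{equation}
with equality exactly for tangent balls.

An {\em $m$-cross} in a graph is a set of $m$ disjoint pairs of vertices,
called opposite pairs, such that two of these $2m$ vertices are adjacent
exactly when they are not opposite. Its cliques form an $(m-1)$-sphere. If $C$
has level $m$, a {\em cross of $C$} is an $m$-cross in $X(C)$. All homology is
reduced and has coefficients in $\mathbb Z/2$. The main step is the following.

\begin{quote}
($*$) If $C$ has level $m$ with $4\le m\le d$, then $\tilde H_{m-1}(X(C))$ is
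spanned by the crosses of $C$.
\end{quote}

For a vertex $v$ of a complex $X$, let $\partial_v$ send a cycle to its link at
$v$. We will repeatedly use the exact sequence
\begin{equation}\label{exact}
\tilde H_j(X-v)\longrightarrow\tilde H_j(X)
\stackrel{\partial_v}{\longrightarrow}\tilde H_{j-1}({\rm link}\ v).
\end{equation}
The link of $v$ in $X(C)$ is $X(C\cup\{v\})$.

\head{Crosses are regular}

Let $C$ have level $m\ge3$. We claim that in a cross of $C$ all opposite pairs
have the same sum in $\R^{d+2}$. To compare three given pairs, add to $C$ one
ball from each of the others. This reduces us to $m=3$, where \eqref{code}
gives six unit vectors in $\R^4$. The differences of the three pairs are
non-zero. They are orthogonal to each other and to the three midpoints, so the
midpoints lie on a line through $0$. Any two of the midpoints have inner
product $1/(d-3)>0$. So all three are equal, which proves the claim.

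In particular a cross is determined by one of its opposite pairs together with
one ball from each other pair. If $2\mu$ is the common sum, then computing with
two different pairs gives $[\mu,\mu]=-1$. It follows that $[y,y']=-3$ for
opposite balls.

\head{Crosses are independent}

Next we show that for $m\ge3$ the crosses of $C$ are linearly independent in
$\tilde H_{m-1}(X(C))$. Suppose that a non-empty sum of distinct crosses is the
boundary of a chain $\Gamma$. In one of these crosses choose an opposite pair
$y,y'$, and let $F$ consist of one ball from each other pair. The clique
$C\cup F$ has level $1$. By \eqref{code} the vertices of $X(C\cup F)$ are
points on a circle at angular distance at least $\alpha$ from each other.
Tangent balls are at distance $\alpha$, and $y,y'$ are at distance $\beta$,
where
\[
\cos\alpha=\frac1{d-1},\qquad\cos\beta=-\frac{d-3}{d-1}.
\]
We have $86^\circ<\alpha<90^\circ$, $150^\circ<\beta<180^\circ$ and
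$\beta<2\alpha$.

Take links at $F$. Each cross in the sum that contains $F$ gives a pair of
points at distance $\beta$, and different crosses give different pairs. The
chain $\Gamma$ gives pairs at distance $\alpha$. Together these pairs are the
edges of a graph in which every degree is even.

Put $y$ at angle $0$ and $y'$ at angle $\beta$. There is a second edge at $y$,
ending at $\alpha$, $-\beta$ or $-\alpha$. The first two of these points are
distinct from $y'$ and closer to it than $\alpha$. So there is a point at
$-\alpha$, and by symmetry there is one at $\beta+\alpha$. Their distance
$360^\circ-\beta-2\alpha$ lies strictly between $0^\circ$ and $38^\circ$, which
is impossible.

\head{Graphs with few vertices}

We need one combinatorial fact. (The case of at most $2m$ vertices is well
known; see \cite{kah}.)

\begin{quote}
($**$) If a graph has at most $2m+1$ vertices, then $\tilde H_{m-1}$ of its
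clique complex is spanned by $m$-crosses, unless the graph is the join of a
$5$-cycle and an $(m-2)$-cross.
\end{quote}

This is clear for $m=1$. We use induction on $m$ and on the number of vertices.
We may assume that the homology group is non-zero, so every vertex has a
non-neighbor. By \eqref{exact} we may also assume that every vertex link has
$\tilde H_{m-2}\ne0$. Then every link has at least $2m-2$ vertices, with
equality only for an $(m-1)$-cross. So every vertex has one or two
non-neighbors. If each has exactly one, the graph is itself a cross, and it
must be an $m$-cross.

Otherwise there are $2m+1$ vertices. In the complementary graph, deleting any
vertex of degree two together with its neighbors must leave $m-1$ disjoint
edges. So all components but one are single edges, and that one is a path on
three vertices, a $3$-cycle or a $5$-cycle. A $5$-cycle gives the exception in
($**$). In the other two cases the complex is the join of an $(m-1)$-cross and
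a complex $Y$ on three vertices. Then $\tilde H_{m-1}\cong\tilde H_0(Y)$, and
pairs of non-adjacent vertices of $Y$ give $m$-crosses that span it.

\head{Proof of ($*$) for $m=4$}

By \eqref{code} the vertices of $X(C)$ are $N$ unit vectors in $\R^5$. Their
inner products $t_{ij}$, $i\ne j$, are at most $s=1/(d-4)\le1/12$, with
equality for adjacent vertices. We begin with three observations.

(a) {\em We have $N\le11$.} This is the linear programming bound \cite{dgs} for
\[
f(t)=\Big(t-\frac1{12}\Big)\Big(t+\frac34\Big)^2
=t^3+\frac{17}{12}t^2+\frac7{16}t-\frac3{64}.
\]
Summing over all $i,j$, we have $\sum t_{ij}\ge0$, $\sum t_{ij}^3\ge0$ and
$\sum t_{ij}^2\ge N^2/5$. Also $f(t_{ij})\le0$ for $i\ne j$. Hence
$\frac{539}{192}N\ge\sum f(t_{ij})\ge\frac{227}{960}N^2$, and $N<12$.

(b) {\em Three vertices have at most four common neighbors.} Three distinct
unit vectors are affinely independent. If they all have inner product $s\ne0$
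with some vector, they are linearly independent. Their common neighbors then
lie on a circle of radius at most $1$. Among five points of such a circle, two
have inner product at least $\cos72^\circ>s$.

(c) {\em If some vertex link contains a $3$-cross, then $N\le9$.} Crosses are
regular, so in a suitable orthonormal basis $e_0,\dots,e_4$ the six vectors of
this one are $\sqrt s\,e_0\pm\sqrt{1-s}\,e_i$, $i=1,2,3$. Write any other
vertex as $z=-te_0+\eta+we_4$, with $\eta$ in the span of $e_1,e_2,e_3$. Its
inner products with the six vectors give
$\sqrt{1-s}\,|\eta_i|\le\sqrt s\,(t+\sqrt s)$. Therefore
\[
t\ge-0.29,\qquad|\eta|^2\le\tfrac3{11}(t+0.29)^2 .
\]
Two vertices with $t\ge3/4$ would have inner product at least $1/8>s$, so there
is at most one such vertex. For $-0.29\le t\le3/4$ we have $|w|\ge\omega(t)$,
where
\[
\omega(t)=\sqrt{1-t^2-\tfrac3{11}(t+0.29)^2}
\]
is positive and concave on this interval. If $z,z'$ are two such vertices with
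$ww'\ge0$, then
\[
\ip{z}{z'}\ge tt'-\tfrac3{11}(t+0.29)(t'+0.29)+\omega(t)\omega(t').
\]
The right side is concave in each variable separately, so its minimum is at a
corner of the square. It equals $1$ at $(-0.29,-0.29)$, exceeds $0.14$ at
$(-0.29,3/4)$, and exceeds $0.4$ at $(3/4,3/4)$. All these values are greater
than $s$. So among the vertices with $t\le 3/4$ at most one has $w\ge0$ and at
most one has $w\le0$. Thus there are at most three vertices outside the cross.

Now we use induction on the number of balls. By \eqref{exact} we may assume
that every vertex link has $\tilde H_2\ne0$. If $N\le9$, then ($*$) follows
from ($**$), since (b) excludes the exception.

Suppose $N\ge10$. By (c) no link contains a $3$-cross, and by (b) no link is
the join of a $5$-cycle and a $1$-cross. So ($**$) with $m=3$ shows that every
vertex has at least eight neighbors. By (a) it has at most two non-neighbors.
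The complementary graph is thus a union of paths and cycles. In it we can
choose three vertices that are joined to at most two further vertices. These
three have at least $N-5\ge5$ common neighbors in $X(C)$, which contradicts
(b).

\head{Proof of ($*$) for $m\ge5$}

We use induction on $m$ and on the number of balls. Let
$\zeta\in\tilde H_{m-1}(X(C))$ and let $v$ be a vertex of $X(C)$. By induction,
$\partial_v\zeta=O_1+\cdots+O_l$ for distinct crosses $O_j$ of $C\cup\{v\}$. We
will extend each $O_j$ to a cross of $C$.

Let $2\mu$ be the common sum of the opposite pairs of $O_j$, and let $x$ be a
ball of $O_j$. The class $\partial_x\zeta$ is a sum of crosses of $C\cup\{x\}$,
and
\[
\partial_v\partial_x\zeta=\partial_x\partial_v\zeta
=\partial_xO_1+\cdots+\partial_xO_l .
\]
The non-zero terms on the right are distinct crosses of $C\cup\{v,x\}$, since a
cross containing $x$ is determined by its link at $x$. This clique has level
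$m-2\ge3$, so its crosses are independent. Hence $\partial_xO_j$ is the link of
$v$ in some cross $O'$ of $C\cup\{x\}$.

The crosses $O'$ and $O_j$ share an opposite pair. So the ball opposite to $v$
in $O'$ is $v'=2\mu-v$, which does not depend on $x$. Thus $v'$ is tangent to
every ball of $C$ and of $O_j$, and it is not tangent to $v$. Adding the pair
$v,v'$ to $O_j$ gives a cross $\hat O_j$ of $C$ with $\partial_v\hat O_j=O_j$.

Now $\zeta-\sum_j\hat O_j$ is in the kernel of $\partial_v$. By \eqref{exact}
it comes from the family with the ball $v$ removed, so it is a sum of crosses
by induction. This proves ($*$).

\head{The largest ball}

Suppose that a corona has $r_i\le r_0$ for all $i$. Apply ($*$) to its balls
with $C=\{B_0\}$, which has level $d$. The complex $X(C)$ contains $\Sigma$, so
$\Sigma$ is homologous in $X(C)$ to a sum of $d$-crosses.

Map $X(C)$ to $\R^d$ by sending $B_i$ to $p_i$ and extending linearly on
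simplices. Since $a_i\le1/2$, equation \eqref{chord} gives
$\ip{p_i}{p_j}=1-2a_ia_j\ge1/2$ for tangent balls. So the image avoids $0$. The
cycle $\Sigma$ maps onto the boundary of the star-shaped polyhedron $K$, which
is the non-zero class of $\tilde H_{d-1}(\R^d\setminus\{0\})$.

On the other hand, take any $d$-cross, and let $q$ be the sum of the vectors
$p_i$ for one ball from each opposite pair. Every ball $B_j$ of the cross is
tangent to $d-1$ of these balls, so $\ip{p_j}{q}\ge(d-1)/2-1>0$. The cross
therefore maps into an open half-space not containing $0$, and its class in
$\tilde H_{d-1}(\R^d\setminus\{0\})$ is zero. This contradiction proves theorem
\ref{high}.

\end{document}
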